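\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Ric}{\overline{\mathrm{Ric}}}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cE}{\mathcal E}
\newcommand{\on}{\overline\nabla}
\newcommand{\od}{\overline d}
\newcommand{\ode}{\overline\delta}

\begin{document}

\title[Uniform improvements of eigenvalue estimates]{Uniform improvements of some Hodge Laplacian and Steklov eigenvalue estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{58J50, 53C20, 53C24}
\keywords{Hodge Laplacian, Steklov eigenvalue, Reilly's formula, convex boundary.}

\begin{abstract}
We improve Kwong's lower bound for the first eigenvalue of the Hodge Laplacian on the boundary of a compact manifold, when the Bochner curvature has a positive lower bound and the Ricci curvature is nonnegative. In particular, if the Ricci curvature is at least $k>0$ and the boundary is convex, the classical bound $k/2$ can be replaced by $33k/64$. The same method raises Escobar's Steklov bound $c/2$ to $0.51c$. Without the Ricci assumption, we show that Kwong's bound is optimal in all even dimensions $n$ and even degrees $2\le r\le n-2$.
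\end{abstract}
\maketitle

\section{Introduction}

In this paper we improve, by universal amounts, the lower bounds that Reilly's formula gives for the Hodge Laplacian on the boundary $\Sigma$ of a compact manifold $(N^n,g)$ and for the Steklov problem on $N$. Our starting point is the main theorem of Kwong \cite[Theorem 2.3]{Kw}, which builds on work of Choi--Wang \cite{CW}, Xia \cite{X} and Raulot--Savo \cite{RS}. Let $1\le r\le n-1$ and $q=\min\{r,n-r\}$. Suppose that the Bochner curvature satisfies $W^r\ge k\ge0$ and that the lowest $q$-curvature $s_q$ of $\Sigma$ is nonnegative (see Section \ref{sec: est} for the definitions). Kwong proved that the first eigenvalue on exact $r$-forms of $\Sigma$ satisfies
\begin{equation}\label{kwong}
2\lambda_{1,r}'\ge k+P+\sqrt{P^2+2Pk},\qquad P=s_rs_{n-r}.
\end{equation}
Equality is impossible when $k>0$, but this does not tell whether the bound can be raised. We prove:

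\begin{theorem}[Theorem \ref{thm: main}]\label{thm: A}
Under these assumptions, suppose that $k>0$ and that $N$ has nonnegative Ricci curvature, which is automatic if $r=1$ or $r=n-1$. Then
$$2\lambda_{1,r}'> k+P+\sqrt{P^2+2Pk}+\frac{k^2}{100(k+P)}\qquad\text{and}\qquad \lambda_{1,r}'>\frac{33}{64}\,k .$$
\end{theorem}

The added term has the right order for all $k$ and $P$ (Remark \ref{rmk: cap}). When $r=1$, the hypotheses say that $\Ric\ge k$ and that $\Sigma$ is convex, and $\lambda'_{1,1}$ is the first nonzero Laplace eigenvalue $\lambda_1(\Sigma)$. A weighted version of \eqref{kwong} for this case is in \cite{KM}. Wang \cite{W} asked whether $\lambda_1(\Sigma)\ge k/2$ can be improved to $\lambda_1(\Sigma)\ge k$. Li and Zhao \cite{LZ} recently showed that it cannot when $n\ge3$, and they left open how close to $k/2$ the eigenvalue can come. Theorem \ref{thm: A} shows that it stays a definite distance away, in all dimensions at once.

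The situation for the first nonzero Steklov eigenvalue $\sigma_1$ is similar. If $\Ric\ge0$ and the principal curvatures of $\Sigma$ are at least $c>0$, Escobar \cite{E97} proved $\sigma_1>c/2$ and conjectured \cite{E99} that $\sigma_1\ge c$. This holds for nonnegative sectional curvature \cite{XX} but fails in general \cite{GH,SWW}. The improvements of $c/2$ in \cite{DK,LY} depend on further geometric data. Ours does not:

\begin{theorem}[Theorem \ref{thm: stek}]\label{thm: B}
If $\Ric\ge0$ and the principal curvatures of $\Sigma$ are at least $c>0$, then $\sigma_1>0.51\,c$.
\end{theorem}

One would like to remove the Ricci assumption from Theorem \ref{thm: A}. This is impossible, because \eqref{kwong} is then the best bound:

\begin{theorem}[Theorem \ref{thm: ex}]\label{thm: C}
If $n$ and $r$ are even and $2\le r\le n-2$, then \eqref{kwong} is optimal for every $k>0$ and $P\ge0$. For $k=0$, equality is attained by non-flat metrics. For $P=0$ and $2\le r\le n/2$, the bound is optimal in all cases except possibly $r=3$, $n=2r+1$ and $(n,r)=(12,5)$.
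\end{theorem}

In particular, the Ricci assumption in the rigidity part of Kwong's theorem cannot be dropped either. We do not determine the best constants in Theorems \ref{thm: A} and \ref{thm: B}.

The proof of \eqref{kwong} discards the term $\int_N|\on\omega|^2$, where $\omega$ is a harmonic field. The idea of recovering part of it from a collar of $\Sigma$ is used in \cite{DSS,DK}, where the width of the collar depends on the geometry. We instead regard the remainder in Reilly's formula as a nonnegative quadratic form, and test it against a cut-off of $\omega$ whose width is determined by $\omega$ alone. This works for boundary data concentrated at one frequency of the Dirichlet-to-Neumann map. A square function estimate reduces the general case to this one.

Section \ref{sec: est} contains the proofs of the two lower bounds. Section \ref{sec: app} gives some consequences and the examples behind Theorem \ref{thm: C}.

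\section{Eigenvalue estimates}\label{sec: est}

We begin with notation. The manifold $(N,g)$ is compact, connected and oriented, of dimension $n\ge2$. Its boundary $i:\Sigma\to N$ is smooth and nonempty, with outward unit normal $\nu$. Operators on $N$ carry a bar. We write $(\cdot,\cdot)_N$, $\|\cdot\|_N$ for the $L^2$ product and norm on $N$, and $(\cdot,\cdot)$, $\|\cdot\|$ for those on $\Sigma$.

The Bochner curvature is defined on $r$-forms by $\od\,\ode+\ode\,\od=\on^*\on+W^r$. Thus $W^1=\Ric$, and the Hodge star conjugates $W^r$ to $W^{n-r}$. The number $s_j$ is the minimum over $\Sigma$ of the sum of the $j$ smallest principal curvatures, which are positive for a Euclidean ball. If $s_q\ge0$, then $s_r$, $s_{n-r}$ and the mean curvature are nonnegative.

\begin{theorem}[{\cite[Theorem 3]{RS}}]\label{thm: reilly}
For every $\alpha\in\Omega^r(N)$,
$$\|\od\alpha\|_N^2+\|\ode\alpha\|_N^2-\|\on\alpha\|_N^2=(W^r\alpha,\alpha)_N-2(\iota_\nu\alpha,\delta i^*\alpha)+\int_\Sigma B(\alpha,\alpha),$$
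where $B(\alpha,\alpha)\ge s_r|i^*\alpha|^2+s_{n-r}|\iota_\nu\alpha|^2$.
\end{theorem}

In the rest of this section we assume
$$W^r\ge k\ge0,\qquad s_q\ge0,\qquad \Ric\ge0,\qquad k+s_{n-r}>0 .$$
Define
$$\cQ(\alpha)=\|\od\alpha\|_N^2+\|\ode\alpha\|_N^2-k\|\alpha\|_N^2+2(\iota_\nu\alpha,\delta i^*\alpha),$$
and let $\cQ(\cdot,\cdot)$ be its polarization. Theorem \ref{thm: reilly} gives
\begin{equation}\label{Q}
\cQ(\alpha)\ge\|\on\alpha\|_N^2+s_r\|i^*\alpha\|^2+s_{n-r}\|\iota_\nu\alpha\|^2\ge0 .
\end{equation}

Each $f\in\Omega^{r-1}(\Sigma)$ has an extension $\overline f$ with $i^*\overline f=f$ and $\ode\,\od\,\overline f=0$, and $\omega_f=\od\,\overline f$ depends only on $f$ \cite{S,Ka}. The Dirichlet-to-Neumann map $\Lambda f=\iota_\nu\omega_f$ satisfies $(\Lambda f,h)=(\omega_f,\omega_h)_N$. If $df=0$, then $\cQ(\omega_f)=-k\|\omega_f\|^2_N$, and \eqref{Q} forces $\omega_f=0$. Hence the kernel of $\Lambda$ consists exactly of the closed forms.

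Let $\cE$ be the space of smooth co-exact $(r-1)$-forms on $\Sigma$. For $r=1$, the last paragraph shows that $\Sigma$ is connected, so $\cE$ is the space of functions of mean zero. Both $\Lambda$ and $L=\delta d$ are symmetric and positive on $\cE$, and $\lambda'_{1,r}$ is the least eigenvalue of $L$ there. We have
\begin{equation}\label{Qf}
\cQ(\omega_f)=2(Lf,\Lambda f)-k(f,\Lambda f).
\end{equation}
We use the following facts from \cite[Theorem 2.3, Sections 3 and 4]{Ka}, which are classical for $r=1$. The map $\Lambda$ is a bijection of $\cE$, it has a complete orthonormal system of smooth eigenforms, and $\Lambda^{-1}$ is bounded from $H^{j-1/2}$ to $H^{j+1/2}$ for $j=0,1,\dots$. Expanding $\Lambda^2\phi$, we see that the expansion of any $\phi\in\cE$ in these eigenforms converges in $H^1$.

We need three lemmas. The first supplies test forms for $\cQ$. For $0\le\theta\le1$, put
$$\|\gamma\|_\theta^2=\theta^2\|\od\gamma\|_N^2+(1-\theta)^2\|\ode\gamma\|_N^2 .$$

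\begin{lemma}\label{lem: test}
Let $\gamma\in\Omega^r(N)$ have compact support in the interior, and let $0\le\theta\le1$. There is $\alpha\in\Omega^r(N)$ with $i^*\alpha=0$ and $\cQ(\alpha)+k\|\alpha\|_N^2=\|\gamma\|_\theta^2$ such that, for all $f\in\cE$,
\begin{gather*}
(\alpha,\omega_f)_N=\theta(\gamma,\omega_f)_N,\qquad (\iota_\nu\alpha,f)=(2\theta-1)(\gamma,\omega_f)_N,\\
\cQ(\alpha,\omega_f)=(2\theta-1)(\gamma,\omega_{Lf})_N-k\theta(\gamma,\omega_f)_N .
\end{gather*}
\end{lemma}

\begin{proof}
The Hodge--Morrey decomposition \cite{S} gives $\gamma=\gamma_1+\gamma_2$, where $\gamma_1=\od\beta$, $i^*\beta=0$ and $\ode\gamma_2=0$. Since $\gamma$ vanishes on $\Sigma$, we have $i^*\gamma_1=i^*\gamma_2=0$ and $\iota_\nu\gamma_1=-\iota_\nu\gamma_2$. Green's formula gives $(\gamma_1,\omega_f)_N=0$ and $(\gamma_2,\omega_f)_N=(\iota_\nu\gamma_2,f)$. Take $\alpha=(1-\theta)\gamma_1+\theta\gamma_2$. The last identity follows from $\cQ(\alpha,\omega_f)=(\iota_\nu\alpha,Lf)-k(\alpha,\omega_f)_N$, and the others are immediate.
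\end{proof}

The inequalities that we derive from Lemma \ref{lem: test} will involve $\gamma$ but not $\alpha$. By density, they hold for all Lipschitz $\gamma$ vanishing on $\Sigma$. The next lemma chooses $\gamma$, and it is the only place where $\Ric\ge0$ is used.

\begin{lemma}\label{lem: cut}
Let $\omega=\omega_\psi$ with $0\ne\psi\in\cE$, and put
$$E=\|\omega\|_N^2,\qquad a=\|\Lambda\psi\|,\qquad b=\|d\psi\|,\qquad M=a^2+b^2=\int_\Sigma|\omega|^2 .$$
There is a Lipschitz $r$-form $\gamma$, vanishing on $\Sigma$, such that $|\gamma|\le\frac32|\omega|$, $(\gamma,\omega)_N\ge E$, and for all $\theta\in[0,1]$,
\begin{equation}\label{cut}
\|\gamma\|_\theta\le\sqrt3\left(\sqrt{\big(\theta^2b^2+(1-\theta)^2a^2\big)M/E}+\tfrac12\|\on\omega\|_N\right).
\end{equation}
In particular, for $\theta=a^2/M$,
\begin{equation}\label{cut2}
\|\gamma\|_\theta\le\sqrt3\left(ab/\sqrt E+\tfrac12\|\on\omega\|_N\right).
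\end{equation}
\end{lemma}

\begin{proof}
Let $\rho$ be the distance to $\Sigma$. Up to a null set, $N$ is parametrized by the inward normal geodesics, with coordinates $p\in\Sigma$, $0\le t<c(p)$ and volume element $J(p,t)\,dt\,dp$. Here $J(p,0)=1$. The function $\log J$ is concave in $t$ because $\Ric\ge0$, and its initial slope is minus the mean curvature. So $J$ is nonincreasing in $t$.

Put $\ell=E/M$ and $h(t)=\max\{1-t/\ell,0\}$. The function $F=|\omega|^2$ is subharmonic by Bochner's formula. Multiply its Laplacian by $\frac{\ell^2}{12}(1-h(\rho)^4)$, which is nonnegative and vanishes on $\Sigma$. Integrating by parts, first on $N$ and then in $t$, we get
$$0\le-\frac\ell3\int_\Sigma\int_0^{c(p)}h^3\,\partial_tF\,J\,dt\,dp\le\frac\ell3\int_\Sigma F-\int_Nh(\rho)^2F .$$
The terms dropped in the last step come from $t=c(p)$ and from $\partial_tJ$, and they are nonpositive. Thus $\int_Nh(\rho)^2F\le E/3$. Therefore
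$$\gamma=\tfrac32\big(1-h(\rho)^2\big)\,\omega$$
satisfies $(\gamma,\omega)_N\ge E$.

As $\omega$ is closed and co-closed, $\|\gamma\|_\theta=\frac3\ell\|h(\rho)\Phi\|_N$, where
$$\Phi^2=\theta^2|\od\rho\wedge\omega|^2+(1-\theta)^2|\iota_{\on\rho}\,\omega|^2 .$$
The vector $\on\rho$ is parallel along the normal geodesics, so $\Phi(p,t)\le\Phi(p,0)+\int_0^t|\on\omega|$. The monotonicity of $J$ gives $J\le 1$ and
$$\Big(\int_0^t|\on\omega|\Big)^2J(p,t)\le t\int_0^t|\on\omega|^2J .$$
Since $\int_0^\infty h^2\,dt=\ell/3$ and $\int_0^\infty th^2\,dt=\ell^2/12$, Minkowski's inequality yields
$$\|h(\rho)\Phi\|_N\le\sqrt{\ell/3}\,\sqrt{\theta^2b^2+(1-\theta)^2a^2}+\frac{\ell}{\sqrt{12}}\,\|\on\omega\|_N .$$
This is \eqref{cut}.
\end{proof}

The product $ab$ in \eqref{cut2} is well controlled only when $\psi$ is concentrated at one frequency of $\Lambda$. The last lemma decomposes a form into such pieces. It is a square function estimate of the kind familiar for accretive operators \cite{Mc}, with explicit constants. Write $[F]=\int_0^\infty F(t)\,\frac{dt}t$.

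\begin{lemma}\label{lem: sq}
Let $A$ be $L$ or $\Lambda$. Let $T$ be a symmetric operator on $\cE$ such that $Q_T(\psi):=2(T\psi,A\psi)\ge0$ for all $\psi\in\cE$. Let $\phi$ be a finite sum of eigenforms of $A$ with $\|\phi\|=1$, and put
$$v_t=(1+tA)^{-3}\phi,\qquad\psi_t=tAv_t .$$
Then $T$ is nonnegative on finite sums of eigenforms of $A$, and
\begin{gather}
\big[\|\psi_t\|^2\big]=\tfrac1{20},\qquad\big[t(A\psi_t,\psi_t)\big]=\tfrac1{30},\qquad\big[t^2\|A\psi_t\|^2\big]=\tfrac1{20},\label{mom}\\
\big[4(T\psi_t,\psi_t)+2tQ_T(v_t)\big]=(T\phi,\phi),\label{sq1}\\
\big[tQ_T(\psi_t)\big]\le\tfrac19(T\phi,\phi).\label{sq2}
\end{gather}
\end{lemma}

\begin{proof}
All the forms involved lie in a fixed finite-dimensional space. The numbers in \eqref{mom} are the Beta integrals $\int_0^\infty z^{j}(1+z)^{-6}dz$ for $j=1,2,3$. Differentiating $(Te^{-tA}\phi,e^{-tA}\phi)$ gives
\begin{equation}\label{semi}
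(T\phi,\phi)=\int_0^\infty Q_T(e^{-tA}\phi)\,dt\ge0 .
\end{equation}
Next, $w_t=(1+tA)^{-2}\phi=v_t+\psi_t$ satisfies $t\,\partial_tw_t=-2\psi_t$. So $-t\,\partial_t(Tw_t,w_t)$ is the integrand of \eqref{sq1}, which proves that identity.

For \eqref{sq2}, let $\zeta=\frac12+\sqrt{-1}\,\xi$ with $\xi\in\mathbb R$. The Mellin transforms $\int_0^\infty t^{\zeta-1}(\cdot)\,dt$ of $e^{-tA}\phi$ and $\psi_t$ are, respectively,
$$\Gamma(\zeta)A^{-\zeta}\phi\qquad\text{and}\qquad\tfrac12\Gamma(1+\zeta)\Gamma(2-\zeta)A^{-\zeta}\phi .$$
The ratio of the two scalar factors has squared modulus
$$\frac{\pi}{64}\,\frac{(1+4\xi^2)^2}{\cosh\pi\xi}\le\frac\pi{32}\Big((1+4\xi^2)e^{-\pi|\xi|/2}\Big)^2\le\frac{\pi}{32}(1.05)^2<\frac19 .$$
Indeed, the expression in large parentheses is largest at $|\xi|=(4+\sqrt{16-\pi^2})/2\pi$, where it is less than $1.05$. Now apply Plancherel's theorem for the Mellin transform to the seminorm $Q_T^{1/2}$, and use \eqref{semi}.
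\end{proof}

We can now prove the first main result.

\begin{theorem}\label{thm: main}
Suppose $W^r\ge k>0$, $s_q\ge0$ and $\Ric\ge0$. Let $\lambda=\lambda'_{1,r}$ and $P=s_rs_{n-r}$. Then
\begin{equation}\label{main1}
\lambda>\frac{33}{64}\,k
\end{equation}
and
\begin{equation}\label{main2}
2\lambda>k+P+\sqrt{P^2+2Pk}+\frac{k^2}{100(k+P)} .
\end{equation}
\end{theorem}

\begin{proof}
\emph{Step 1: an inequality for every nonzero $\psi\in\cE$.} Put
$$T_1=L-\frac k2,\qquad T_2=\frac k2-\frac{k^2}4L^{-1},\qquad Q_j(\psi)=2(T_j\psi,\Lambda\psi).$$
By \eqref{Q} and \eqref{Qf}, $Q_1(\psi)=\cQ(\omega_\psi)\ge\|\on\omega_\psi\|_N^2$. Let $f=\frac k2L^{-1}\psi$. Then $\cQ(\omega_f)=k(\psi-f,\Lambda f)$, and hence
$$Q_2(\psi)=k(\psi-f,\Lambda\psi)=\cQ(\omega_f)+k\|\omega_{\psi-f}\|_N^2\ge0 .$$
For $\gamma$, $\theta$ and $\alpha$ as in Lemma \ref{lem: test}, we find
$$\tfrac k2(\gamma,\omega_\psi)_N=-\cQ(\alpha,\omega_f)+k(\alpha,\omega_{\psi-f})_N\le Q_2(\psi)^{1/2}\,\|\gamma\|_\theta .$$
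The last step is the Cauchy--Schwarz inequality for the sum of the nonnegative forms $\cQ$ and $k\|\cdot\|_N^2$. Choose $\gamma$ by Lemma \ref{lem: cut} and use \eqref{cut2}. In the notation of that lemma,
\begin{equation}\label{key}
\tfrac k2E^{3/2}\le\sqrt{3Q_2(\psi)}\left(ab+\tfrac12\sqrt{Q_1(\psi)E}\right).
\end{equation}

\emph{Step 2: proof of \eqref{main1}.} Take $A=\Lambda$ and $\phi$, $\psi_t$ as in Lemma \ref{lem: sq}, and put $\epsilon_j=(T_j\phi,\phi)\ge0$. The quantities $E$, $a$, $b$, $Q_j$ belonging to $\psi_t$ satisfy
$$[tE]=\frac1{30},\qquad[t^2a^2]=\frac1{20},\qquad[b^2]\le\frac k{40}+\frac{\epsilon_1}4,\qquad[tQ_j]\le\frac{\epsilon_j}9 .$$
The third relation follows from $b^2=\frac k2\|\psi_t\|^2+(T_1\psi_t,\psi_t)$ and \eqref{sq1}. Multiply \eqref{key} by $t^{3/2}$, raise it to the power $2/3$, and integrate against $dt/t$. H\"older's inequality gives
$$\tfrac k2[tE]^{3/2}\le\sqrt{3[tQ_2]}\left(\sqrt{[t^2a^2][b^2]}+\tfrac12\sqrt{[tQ_1][tE]}\right).$$
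Substituting the bounds above, we obtain
\begin{equation}\label{num}
k^2\le40\,\epsilon_2\left(\sqrt{\tfrac98(k+10\epsilon_1)}+\sqrt{\tfrac56\epsilon_1}\right)^2 .
\end{equation}
By approximation in $H^1$, this holds for every unit $\phi\in\cE$. For a first eigenform of $L$ we have $\epsilon_1=\lambda-\frac k2\ge0$ and $\epsilon_2=\frac k{2\lambda}\epsilon_1\le\epsilon_1$. If $\epsilon_1\le k/64$, the right side of \eqref{num} is at most $\frac{40}{64}(1.26)^2k^2<k^2$. This contradiction proves \eqref{main1}.

\emph{Step 3: proof of \eqref{main2}.} Put $p=2\sqrt{P\lambda}$ and $D=2\lambda-k-p$. We claim that
\begin{equation}\label{D}
D>\frac{k^2}{100\lambda}.
\end{equation}
Let $\phi$ be a unit first eigenform of $L$. Let $\omega=\omega_\phi$, with $E,a,b$ as in Lemma \ref{lem: cut}, so that $\cQ(\omega)=(2\lambda-k)E$. For $\alpha$ as in Lemma \ref{lem: test} and $t\in\mathbb R$, inequality \eqref{Q} gives
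\begin{align*}
\cQ(\omega+t\alpha)-\|\on(\omega+t\alpha)\|_N^2&\ge s_r\lambda+s_{n-r}\|\iota_\nu(\omega+t\alpha)\|^2\\
&\ge p\,\big(\phi,\iota_\nu(\omega+t\alpha)\big).
\end{align*}
At $t=0$ this says $\|\on\omega\|_N^2\le DE$. For general $t$, Lemma \ref{lem: test} turns it into
$$DE+t\big((2\theta-1)D-k\big)(\gamma,\omega)_N+t^2\|\gamma\|_\theta^2\ge0 .$$
The discriminant is therefore nonpositive, so $(k-D)|(\gamma,\omega)_N|\le2\sqrt{DE}\,\|\gamma\|_\theta$.

Suppose that \eqref{D} fails. By \eqref{main1}, $D<0.0194k$ and $2\lambda-k>k/32$. Hence
$$\frac p{2\lambda-k}=1-\frac D{2\lambda-k}>0.379,$$
and in particular $P>0$. From \eqref{Q} we also have
$$2\sqrt P\,ab\le s_rb^2+s_{n-r}a^2\le(2\lambda-k)E,$$
so $ab/E\le\sqrt\lambda/0.379$. Choosing $\gamma$ by Lemma \ref{lem: cut} and using \eqref{cut2}, we arrive at
$$k\le\frac{2\sqrt{3D\lambda}}{0.379}+(1+\sqrt3)D\le(0.915+0.054)k .$$
This is absurd, so \eqref{D} holds.

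Finally, let $2\lambda_0$ be the right side of \eqref{kwong}. The function $2z-2\sqrt{Pz}$ is nonpositive on $[0,P]$, increases on $[P,\infty)$ with slope at most $2$, and equals $k$ at $z=\lambda_0$. Thus $2\lambda-2\lambda_0\ge D$, and \eqref{main2} follows from \eqref{D} if $\lambda\le k+P$. If $\lambda>k+P$, then
$$2\lambda-2\lambda_0>k+P-\sqrt{(k+P)^2-k^2}\ge\frac{k^2}{2(k+P)},$$
and \eqref{main2} holds again.
\end{proof}

\begin{remark}\label{rmk: cap}
A convex geodesic ball in a round sphere has $\lambda=k+P$, and every pair $k>0$, $P\ge0$ occurs in this way. For these balls $2\lambda-2\lambda_0\le k^2/(k+P)$. So the last term of \eqref{main2} is optimal up to the numerical factor.
\end{remark}

For the Steklov problem we exchange the roles of $L$ and $\Lambda$.

\begin{theorem}\label{thm: stek}
Suppose $\Ric\ge0$ and the principal curvatures of $\Sigma$ are at least $c>0$. Then the first nonzero Steklov eigenvalue satisfies $\sigma_1>0.51\,c$.
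\end{theorem}

\begin{proof}
Rescale so that $c=2$, and take $r=1$, $k=0$. Then $\sigma_1$ is the least eigenvalue of $\Lambda$ on $\cE$. By \eqref{Q},
$$\cQ'(\alpha):=\cQ(\alpha)-2\|i^*\alpha\|^2\ge\|\on\alpha\|_N^2+2\|\iota_\nu\alpha\|^2 .$$
With $A=L$ and $T=\Lambda-1$, we have $Q_T(f)=\cQ'(\omega_f)\ge0$. So Lemma \ref{lem: sq} applies. In particular $\Lambda\ge1$ on $\cE$, which is Escobar's bound.

Take $\phi$, $v=v_t$ and $\psi=\psi_t$ as in that lemma, and put
$$\epsilon=(T\phi,\phi),\qquad D=(T\psi,\psi),\qquad f=\Lambda^{-1}\psi .$$
Apply Lemma \ref{lem: cut} to $\omega_f$. Then $a=\|\psi\|$ and $E=(\Lambda^{-1}\psi,\psi)$. Since $\Lambda\ge1$,
$$a^2-D\le E\le a^2,\qquad\|\omega_{\psi-f}\|_N^2=(T^2\Lambda^{-1}\psi,\psi)\le D .$$
From $\psi=f+Tf$ we get
$$\|d\psi\|^2\ge\|df\|^2+Q_T(f)\ge M+\|\on\omega_f\|_N^2 .$$
Hence \eqref{cut} with $\theta=0$ gives
$$\|\gamma\|_0\le\sqrt{3\left(a^2/E+\tfrac14\right)}\,\|d\psi\|\le\frac{\sqrt{15}}2\,\frac a{\sqrt E}\,\|d\psi\| .$$

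The polarizations of $\cQ'$ and $\cQ$ agree when one argument has zero tangential part. So Lemma \ref{lem: test} with $\theta=0$, together with the Cauchy--Schwarz inequality for $\cQ'$, gives $(\gamma,\omega_{Lv})_N\le Q_T(v)^{1/2}\|\gamma\|_0$. Since $\psi=tLv$ and $|\gamma|\le\frac32|\omega_f|$,
$$E\le(\gamma,\omega_{f-\psi})_N+(\gamma,\omega_\psi)_N\le\tfrac32\sqrt{ED}+t\,Q_T(v)^{1/2}\|\gamma\|_0 .$$
Multiply by $\sqrt E$ and use $E\le a^2$. One more application of the Cauchy--Schwarz inequality gives
$$E^3\le a^2\,\big(4D+2tQ_T(v)\big)\left(\tfrac9{16}a^2+\tfrac{15}8\,t\|d\psi\|^2\right).$$
Take cube roots and integrate against $dt/t$. By H\"older's inequality, \eqref{mom} and \eqref{sq1},
$$\Big(\frac1{20}-\frac\epsilon4\Big)^3\le[E]^3\le\frac1{20}\,\epsilon\,\Big(\frac9{320}+\frac1{16}\Big),\qquad\text{that is,}\qquad(1-5\epsilon)^3\le\frac{145}4\,\epsilon .$$
Letting $\phi$ tend to a first Steklov eigenfunction, we obtain this inequality for $\epsilon=\sigma_1-1$. It is false for $\epsilon\le1/50$, because $0.729>0.725$. Therefore $\sigma_1>1.02=0.51\,c$.
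\end{proof}

\section{Some applications and special cases}\label{sec: app}

The case $r=1$ of Theorem \ref{thm: main} has the following consequences.

\begin{corollary}
If $\Ric\ge k>0$ and $\Sigma=\partial N$ is convex, then $\lambda_1(\Sigma)>\frac{33}{64}k$. The same bound holds for a closed, connected, embedded, two-sided, totally geodesic hypersurface of a closed oriented manifold with $\Ric\ge k$.
\end{corollary}

For the second statement, cut the manifold along the hypersurface. The Yang--Yau inequality \cite{YY} states that $\lambda_1(\Sigma)\mathrm{Area}(\Sigma)\le8\pi(1+\mathrm{genus}\,\Sigma)$ for a closed oriented surface. It gives:

\begin{corollary}
If $n=3$, $\Ric\ge2$ and $\Sigma$ is convex, then
$$\mathrm{Area}(\Sigma)<\tfrac{256}{33}\,\pi\,(1+\mathrm{genus}\,\Sigma).$$
\end{corollary}

We now drop the Ricci assumption. The examples below come from Calabi's $U(m)$-invariant ansatz \cite{C}. They have a neck near $\Sigma$ along which volume grows inwards, which is what Lemma \ref{lem: cut} had to exclude.

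\begin{theorem}\label{thm: ex}
\begin{enumerate}
\item Let $n$ and $r$ be even, with $2\le r\le n-2$. Let $k>0$, $P\ge0$ and $2\mu>k+P+\sqrt{P^2+2Pk}$. Then the closed $n$-ball has a metric with $W^r\ge k$ and convex umbilic boundary such that $s_rs_{n-r}=P$ and $\lambda'_{1,r}\le\mu$.
\item For the same $n$ and $r$, the closed $n$-ball has a non-flat metric with $W^r\ge0$, strictly convex boundary and $\lambda'_{1,r}=s_rs_{n-r}$.
\item Let $2\le r\le n/2$, with $r\ne3$, $n\ne2r+1$ and $(n,r)\ne(12,5)$. For $k>0$ and $\mu>k/2$, there is a compact oriented $N^n$ with $W^r\ge k$, totally geodesic boundary and $\lambda'_{1,r}\le\mu$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Step 1: a K\"ahler metric.} Write $n=2m$ and $r=2j$. Let $\eta^2+g_{FS}$ be the round metric of $\mathbb S^{2m-1}$. Here $\eta$ is the standard contact form and $g_{FS}$ is the Fubini--Study metric of holomorphic sectional curvature $4$. On the ball $\{x\le1\}\subset\mathbb C^m$, where $x=|z|^2/2$, consider
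$$g=\frac{dx^2}{2xu}+2xu\,\eta^2+2x\,g_{FS},\qquad u=\varepsilon+(1-\varepsilon)(1-x)^3,\qquad0<\varepsilon\le\tfrac12 .$$
This metric is smooth at the origin because $u(0)=1$. It is K\"ahler, with K\"ahler form $\od(x\eta)$.

Since $u(1)=\varepsilon$ and $u'(1)=0$, all principal curvatures of $\Sigma$ equal $\kappa=\sqrt{\varepsilon/2}$. The form $\phi=\eta\wedge(d\eta)^{j-1}$ on $\Sigma$ is co-exact, because $*\phi$ is a constant multiple of $(d\eta)^{m-j}$. We have $|\eta|^2=1/(2\varepsilon)$ and $|(d\eta)^l|^2=(l!)^2\binom{m-1}l$. Therefore
\begin{equation}\label{mu}
\lambda'_{1,r}\le\frac{\|d\phi\|^2}{\|\phi\|^2}=2\varepsilon j(m-j)=r(n-r)\kappa^2=:\mu_\varepsilon .
\end{equation}

\emph{Step 2: its Bochner curvature.} For $x>0$, split the tangent space as $\mathcal V\oplus\mathcal H$, where $\mathcal V$ is the complex radial line. The curvature tensor is a K\"ahler curvature tensor invariant under $G=U(1)\times U(m-1)$. It is therefore determined by three numbers:
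\begin{itemize}
\item the curvature of $\mathcal V$, which is $-(xu)''$;
\item the curvature of the mixed planes, which is $-u'/2$;
\item the holomorphic sectional curvature of $\mathcal H$, which is $2(1-u)/x$.
\end{itemize}
Let $R_1$ and $R_2$ be the tensors of constant holomorphic sectional curvature $4$ on $\mathcal V\oplus\mathcal H$ and on $\mathcal H$. Let $R_3$ be the tensor of curvature $1$ on $\mathcal V$. Then the curvature tensor is $(1-\varepsilon)(c_1R_1+c_2R_2+c_3R_3)$, with
$$c_1=\tfrac32(1-x)^2,\qquad c_2=\tfrac12x(3-2x),\qquad c_3=-6x(1-x).$$

Let $W_1,W_2,W_3$ be the corresponding Bochner operators. Suppose a curvature operator has eigenvalues $\lambda_l$ and orthonormal eigenvectors $\Xi_l\in\mathfrak{so}(n)$. Then its Bochner operator is given by $\langle W\xi,\xi\rangle=\sum\lambda_l|\Xi_l\xi|^2$ (see \cite{GM,PW}). The curvature operator of $\mathbb{CP}^d$ has eigenvalue $2$ on $\mathfrak{su}(d)$, eigenvalue $2(d+1)$ on the centre of $\mathfrak u(d)$, and vanishes on $\mathfrak u(d)^\perp$. So $W_1$ and $W_2$ are nonnegative, and their kernels are the forms fixed by $U(m)$ and by $U(m-1)$ respectively.

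Decompose the $r$-forms at a point orthogonally as $U_0\oplus U_1\oplus U_2$. Here $U_0$ consists of the $G$-invariant forms, $U_1$ of the forms with exactly one factor from $\mathcal V$, and $U_2$ is the complement. Each $W_l$ preserves this decomposition.

On $U_1$, the rotation generator of $\mathcal V$ acts isometrically, so $W_3=1$ and $W_1\ge2$. Also $W_2\ge2$ there, because the complex structure of $\mathcal H$ acts on forms of odd degree with eigenvalues of modulus at least $1$. Moreover
$$2c_1+2c_2+c_3=3-9x+7x^2>0 .$$
On $U_0\oplus U_2$ we have $W_3=0$. On $U_2$, both $W_1$ and $W_2$ are positive definite, and $c_1+c_2\ge\frac12$. Hence there is $c_0>0$, independent of $x$ and $\varepsilon$, such that
\begin{equation}\label{W}
W^r\ge0\ \text{ on }U_0,\qquad W^r\ge c_0\ \text{ on }U_1\oplus U_2 .
\end{equation}
Since $s_rs_{n-r}=\mu_\varepsilon$, comparing \eqref{mu} with \eqref{kwong} proves (2).

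\emph{Step 3: moving curvature from the boundary to the interior.} Let $\tau=\sqrt{P/\mu}$. The assumption on $\mu$ gives $\tau<1$ and $2(1-\tau)\mu>k$. Define $\widetilde g=w^{-2}g$, where $w=w(x)$ is determined by
$$w(1)=1,\qquad w'=\frac{\varepsilon Y}{xu},\qquad Y(x)=yx+n\int_0^x\frac\varepsilon u,$$
and the constant $y$ is chosen so that $Y(1)=(1-\tau)/2$. We have $\int_0^1\varepsilon/u=O(\varepsilon^{1/3})$. So $y\to(1-\tau)/2>0$ and $w\to1$ uniformly as $\varepsilon\to0$. Since $Y$ is convex, $yx\le Y\le x/2$.

The metric of $\Sigma$ is unchanged, so \eqref{mu} still holds. The principal curvatures become $\kappa-\partial_\nu w=\tau\kappa$, and so $s_rs_{n-r}=\tau^2\mu_\varepsilon$. The new Bochner operator is
$$\widetilde W^r=w^2W^r+wZ-r(n-r)|\od w|^2 .$$
Here, in an orthonormal basis diagonalizing $\on^2w$ with eigenvalues $w_l$, the operator $Z$ multiplies the basic form $e^I$ by $\sum_{l\in I,\,l'\notin I}(w_l+w_{l'})$.

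The Hessian $\on^2w$ equals $\varepsilon Y/x$ on $\mathcal H$. On $\mathcal V$ its eigenvalues are
$$\varepsilon Y\frac{(xu)'}{xu}\qquad\text{and}\qquad2\varepsilon Y'-\varepsilon Y\frac{(xu)'}{xu}.$$
As $|u'|/u=O(\varepsilon^{-1/3})$, we get $Z=O(\varepsilon^{2/3})$. Also
$$|\od w|^2=\frac{2\varepsilon^2Y^2}{xu}\le\frac{\varepsilon^2}{2u}\le\frac\varepsilon2 .$$
The trace-free part of $\on^2w|_{\mathcal V}$ contributes to $Z$ only on $U_1$, and the rest of $\on^2w$ is $G$-invariant. So $Z$ preserves the decomposition. By \eqref{W}, $\widetilde W^r\ge c_0/2$ on $U_1\oplus U_2$ for small $\varepsilon$.

On $U_0$, we may replace both eigenvalues on $\mathcal V$ by their mean $\varepsilon Y'=\varepsilon y+n\varepsilon^2/u$. This gives
$$Z\ge2r(n-r)\varepsilon y+\frac{2qn\varepsilon^2}u .$$
Once $w\ge\frac12$, the second term absorbs $r(n-r)|\od w|^2$. Thus, on all $r$-forms,
$$\widetilde W^r\ge2r(n-r)\varepsilon yw=\big(2(1-\tau)-o(1)\big)\mu_\varepsilon .$$
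Rescale $\widetilde g$ so that $\mu_\varepsilon$ becomes $\mu$. For small $\varepsilon$ this proves (1).

\emph{Step 4: products.} Let $K^{2m}_{2j}$ be the manifold given by (1) in dimension $2m$ and degree $2j$, with $P=0$. Its boundary is totally geodesic. The cases of (3) not contained in (1) are covered by
$$\begin{cases}
K^{r+2}_r\times\mathbb S^{n-r-2}& r\text{ even},\ n\ge2r+3,\\
K^4_2\times\mathbb S^{r-2}\times\mathbb S^{n-r-2}& r\ge5,\ n=2r\text{ or }n\ge2r+3,\\
K^6_2\times\mathbb S^{r-2}\times\mathbb S^{r-2}& r\ge7,\ n=2r+2,
\end{cases}$$
where the spheres have a small radius $\varrho$. The Bochner operator of a product is the sum of those of the factors. On $l$-forms of the sphere of dimension $d$, it equals $l(d-l)/\varrho^2$. For small $\varrho$, it is therefore enough to check $W^r\ge k$ on forms which have zero or top degree on each sphere. In each case, the degree of such a form on $K^{2m}_{2j}$ is exactly $2j$, so $W^r\ge k$.

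Finally, take $\phi$ in the first case, and its product with the volume form of $\mathbb S^{r-2}$ in the other two. This is a co-exact $(r-1)$-form on the boundary with Rayleigh quotient $\mu$.
\end{proof}

\begin{remark}
Several questions remain open. For $n\ge3$, the infimum of $\lambda_1(\Sigma)/k$ over convex boundaries with $\Ric\ge k$ lies in $[\frac{33}{64},1)$, by Theorem \ref{thm: main} and \cite{LZ}, but we do not know its value. We do not know whether \eqref{kwong} is optimal for the pairs $(n,r)$ excluded in Theorem \ref{thm: ex}(3). Our argument uses the sign of the boundary term in \eqref{Q}, so it does not improve the Choi--Wang estimate for general minimal hypersurfaces.
\end{remark}

\end{document}
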